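\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mtp}{\mathrm{MTP}_2}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ham}{d_{\mathsf H}}
\newcommand{\dmin}{\rho_{\min}}
\newcommand{\dmax}{\rho_{\max}}
\newcommand{\pmin}{p^*_{\min}}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Minimax Rates for\\ Two-Dimensional Totally Positive Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
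H\"utter, Mao, Rigollet and Robeva determined, up to logarithmic factors, the minimax rates for estimating a totally positive $\beta$-H\"older density on the unit square when $\beta\ge 1/2$. We give a short proof of their theorem. An identity in four numbers shows that such a density is sparse in the tensor Haar basis, and the upper bound follows by thresholding. The proof works for every $\beta>0$, and so confirms the rate they conjectured for $\beta<1/2$. A separate short argument recovers their guarantees for the box-constrained maximum likelihood estimator.
\end{abstract}

\section{Introduction}

A nonnegative function $p$ on a product of two totally ordered sets is \emph{totally positive of order 2} ($\mtp$) when
\begin{equation}\label{eq:mtp}
p(x\wedge y)\,p(x\vee y)\ge p(x)\,p(y)\qquad\text{for all }x,y,
\end{equation}
with minima and maxima taken in each coordinate. For a density, this is a strong form of positive dependence~\cite{KR80}. H\"utter, Mao, Rigollet and Robeva~\cite{HMRR} found how much it helps in estimating a smooth density on $[0,1]^2$. In this paper we give a simpler proof of their result.

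\paragraph{Main contribution.}
The following is \cite[Theorem~1]{HMRR} for $\beta\ge1/2$. For $\beta<1/2$ it is conjectured in \cite[Section~3.2]{HMRR}.

\begin{theorem}[Minimax rates, informal version]\label{thm:main}
Consider $\mtp$ densities on $[0,1]^2$ that are $\beta$-H\"older smooth and bounded away from zero. Up to a polylogarithmic factor, the minimax squared Hellinger error from $N$ independent observations is
\[
\phi_\beta(N):=\begin{cases}
N^{-\frac{2\beta}{2\beta+1}},&\text{if }0<\beta<1,\\
N^{-2/3},&\text{if }1\le\beta<2,\\
N^{-\frac{2\beta}{2\beta+2}},&\text{if }\beta\ge2.
\end{cases}
\]
\end{theorem}

Total positivity constrains the mixed differences of the \emph{logarithm} of the density, and the proof in~\cite{HMRR} works on that scale. It passes to a grid, introduces a constrained maximum likelihood estimator (MLE), approximates the likelihood by a quadratic, and splits the noise using weighted projections and the singular value decomposition of the difference operator.

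Our proof has none of these steps, because it works with the density itself. Let $a,b,c,d$ be its values at the corners of a rectangle, with $a$ at the lower left and $d$ at the upper right. Then
\begin{equation}\label{eq:key}
a-b-c+d=\frac{(a-b)(a-c)}{a}+d\Big(1-\frac{bc}{ad}\Big).
\end{equation}
By smoothness, the first term on the right is at most a constant times a power of the \emph{area} of the rectangle. By total positivity, the second has a bounded absolute sum over the cells of any grid. Haar coefficients are rescaled averages of the left-hand side, so few of them are large. After thresholding, the first term gives the rate $N^{-2\beta/(2\beta+1)}$ and the second gives $N^{-2/3}$.

For the lower bounds we perturb the density additively by bumps of mean zero. This removes the packing and the implicitly defined bump heights that~\cite{HMRR} uses to keep the normalizing constant fixed.

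The thresholding estimator is explicit, but it need not be $\mtp$. So that no guarantee of~\cite{HMRR} is lost, we also give short proofs of its results on the MLE and on grids. These are not used for Theorem~\ref{thm:main}. Our bound on a grid is free of the factor involving the largest cell probability, which~\cite{HMRR} suspected to be an artifact.

\paragraph{Related work.}
The proof in~\cite{HMRR}, which builds on~\cite{Monge}, is the only earlier one that we know of. We take two ideas from it: the mixed differences of the log-density telescope to a ratio of corner values, and a strictly $\mtp$ density tolerates perturbations that are small in $C^2$. A related regression problem is treated in~\cite{FGS} through the entropy bounds of~\cite{BGL}.

Our thresholding step is the standard one of~\cite{DJ94,DJKP}. Tensor wavelets are known to give nearly one-dimensional rates under mixed smoothness~\cite{Neu00,Aka17}, and bounding Haar coefficients by variation is classical. What we add is the use of~\eqref{eq:key} to bring $\mtp$ densities within reach of these tools. The lower bounds use Assouad's method; see~\cite[Chapter~2]{Tsy09}.

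For the MLE, we keep the basic inequality of~\cite{HMRR} and split the noise by the projection argument of~\cite{DHL}. Ortelli and van de Geer~\cite{OvdG,OvdG2} applied that argument to mixed differences and obtained the exponent $5/8$ in dimension two. We obtain $2/3$ from a different subspace, modeled on range trees~\cite{Ben79}.

\paragraph{Organization.}
Section~\ref{sec:smooth} makes Theorem~\ref{thm:main} precise, and Section~\ref{sec:grid} states the complements on grids. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:pf-upper} and~\ref{sec:pf-lower}. Appendix~\ref{sec:tools} lists the textbook inequalities that we use.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and $|Q|$ for the length or area of $Q$. For densities $p,q$ with respect to a common measure, $\hel^2(p,q)=\int(\sqrt p-\sqrt q)^2$ and $\KL(p,q)=\int p\log(p/q)$. Constants hidden in $\lesssim$ and $O(\cdot)$ may depend on $\beta,R,\dmin,\dmax$ in statements about the square. They are universal in statements about a grid.

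\section{Smooth \texorpdfstring{$\mtp$}{MTP2} density estimation}\label{sec:smooth}

We use the smoothness class of~\cite{HMRR}.

\begin{definition}
Let $\beta,R,\dmin,\dmax>0$ and $r=\lceil\beta-1\rceil$. The class $\cF$ consists of the $r$ times continuously differentiable $\mtp$ densities $\rho$ on $[0,1]^2$ such that $\dmin\le\rho\le\dmax$ and
\[
|\partial^\alpha\rho|\le R\ \text{ for }|\alpha|\le r,\qquad
|\partial^\alpha\rho(x)-\partial^\alpha\rho(y)|\le R\|x-y\|_2^{\beta-r}\ \text{ for }|\alpha|=r.
\]
\end{definition}

We observe independent $X_1,\dots,X_N$ with density $\rho^*\in\cF$. Put $\gamma=\beta\wedge1$. Moving a distance $t$ parallel to an axis changes $\rho^*$ by at most $Rt^\gamma$.

\subsection{Estimator}

For a dyadic interval $I\subseteq[0,1]$, let $\chi_I$ equal $|I|^{-1/2}$ on the left half of $I$, $-|I|^{-1/2}$ on the right half, and zero elsewhere. The functions
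\[
1,\qquad \chi_I(x),\qquad \chi_J(y),\qquad \chi_I(x)\chi_J(y)
\]
form an orthonormal basis of $L^2([0,1]^2)$. Each basis function $\psi$ is supported on a rectangle $Q_\psi$, on which $|\psi|=|Q_\psi|^{-1/2}$. Let $\Psi_m$ be the set of those with $|Q_\psi|=2^{-m}$. Sorting by the four types above and by side lengths splits $\Psi_m$ into at most $m+4$ \emph{layers}. Each layer consists of $2^m$ functions whose supports are the cells of a grid on the square.

Suppose first that $\beta\le2$, and set
\[
\lambda=6\dmax\sqrt{\frac{\log N}{N}},\qquad K=N^{\frac1{2\gamma+1}}\vee(N\log N)^{1/3}.
\]
For $\psi\in\Psi_m$, let $\hat w_\psi=\frac1N\sum_{i=1}^N\psi(X_i)$ if $2^m\le N/\log N$, and $\hat w_\psi=0$ otherwise. We keep the coarse coefficients and threshold the others:
\[
\hat f=\sum_{2^m\le K}\sum_{\psi\in\Psi_m}\hat w_\psi\,\psi
+\sum_{2^m>K}\sum_{\psi\in\Psi_m}\hat w_\psi\one\{|\hat w_\psi|>2\lambda\}\,\psi .
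\]

For $\beta>2$, total positivity is not needed and we use a classical projection estimator. Cut the square into $k\times k$ equal cells, where $k=\lceil N^{1/(2\beta+2)}\rceil$. Rescale to each cell a fixed orthonormal basis of the polynomials of degree at most $r$ on $[0,1]^2$. With $\varphi$ running over the resulting orthonormal system, let $\hat f=\sum_\varphi\big(\frac1N\sum_i\varphi(X_i)\big)\varphi$.

In both cases $\int\hat f=1$. The estimator is the normalized positive part $\hat\rho=\hat f_+/\int\hat f_+$.

\subsection{Upper and lower bounds}

Theorem~\ref{thm:main} is the combination of the next two results.

\begin{theorem}[Upper bounds for smooth densities]\label{thm:upper}
Let $\rho^*\in\cF$, and let $N$ exceed a constant depending on $\beta$. With probability at least $1-N^{-4}$,
\[
\hel^2(\hat\rho,\rho^*)\lesssim
\begin{cases}
N^{-\frac{2\gamma}{2\gamma+1}}\log N+N^{-2/3}(\log N)^{4/3},&\text{if }0<\beta\le2,\\[2pt]
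N^{-\frac{2\beta}{2\beta+2}}\log N,&\text{if }\beta>2.
\end{cases}
\]
\end{theorem}

For $1/2<\beta\le2$, this is the bound of \cite[Theorem~6]{HMRR}, with the same logarithms and the same probability. For $\beta<1/2$ and $\beta>2$ it is smaller by a power of $N$. At $\beta=1/2$ it is larger by $\sqrt{\log N}$, a factor that Corollary~\ref{cor:mle} removes.

\begin{theorem}[Lower bounds for smooth densities]\label{thm:lower}
Let $\beta>0$, $R>1$ and $\dmin<1<\dmax$. There is $c>0$, depending only on these parameters, such that for all $N\ge1$,
\[
\inf_{\tilde\rho}\sup_{\rho^*\in\cF}\p_{\rho^*}\big\{\hel^2(\tilde\rho,\rho^*)\ge c\,\phi_\beta(N)\big\}\ge\frac13,
\]
where $\tilde\rho$ ranges over all estimators.
\end{theorem}

If one of $R,\dmin,\dmax$ equals $1$, the class contains only the uniform density. The strict inequalities and the dependence of $c$ on the parameters are therefore needed. The same correction applies to \cite[Theorem~7]{HMRR}, which is worded with $R\ge1$ and a universal constant.

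\section{\texorpdfstring{$\mtp$}{MTP2} distribution estimation on a grid}\label{sec:grid}

Let $p^*$ be an $\mtp$ probability mass function (PMF) on $[n_1]\times[n_2]$, where $n_1\ge n_2\ge2$. Let $Y$ be the matrix of counts of $N$ independent draws from $p^*$. Write
\[
\pmin=\min_{i,j}p^*_{i,j},\qquad L(p^*)=\frac{p^*_{1,1}\,p^*_{n_1,n_2}}{p^*_{n_1,1}\,p^*_{1,n_2}}.
\]

\subsection{Estimator}

For a matrix $\theta$, let $(D\theta)_{s,t}=\theta_{s,t}-\theta_{s+1,t}-\theta_{s,t+1}+\theta_{s+1,t+1}$ for $s<n_1$ and $t<n_2$. The box-constrained MLE of~\cite{HMRR} is the PMF $\hat p\propto e^{\tilde\theta}$, where $\tilde\theta$ maximizes $\langle Y/N,\theta\rangle-\sum_{i,j}e^{\theta_{i,j}}$ subject to
\[
D\theta\ge0,\qquad\theta\le0,\qquad \frac{2Y_{i,j}}{3N}\le e^{\theta_{i,j}}\le\frac{2Y_{i,j}}{N}\quad\text{for all }i,j.
\]
If this convex program is infeasible, we let $\hat p$ be uniform. In either case $\hat p$ is $\mtp$.

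\subsection{Upper and lower bounds}

\begin{theorem}[Upper bounds on a grid]\label{thm:grid-upper}
Let $\delta\in(0,1/4]$ and $N\ge12\log(n_1n_2/\delta)/\pmin$. With probability at least $1-4\delta$,
\[
\hel^2(p^*,\hat p)\le\KL(p^*,\hat p)\lesssim\frac{n_1\log(n_1/\delta)}N
+\big(\log L(p^*)+1\big)^{2/3}\Big(\frac{\log(n_1/\delta)\log n_2}{N}\Big)^{2/3}.
\]
\end{theorem}

In \cite[Theorem~3]{HMRR}, the last term has the additional factor $(n_1n_2\max_{i,j}p^*_{i,j})^{1/3}\ge1$.

\begin{corollary}[The MLE for smooth densities]\label{cor:mle}
Let $\rho^*\in\cF$, $N\ge2$ and $2\le n\le(\dmin N/(72\log N))^{1/2}$. Bin the sample into $n\times n$ equal cells, compute $\hat p$ from the counts, and let $\check\rho=n^2\hat p_{i,j}$ on cell $(i,j)$. With probability at least $1-N^{-4}$,
\[
\hel^2(\check\rho,\rho^*)\lesssim\frac{n\log N}N+n^{-2\gamma}+\frac{(\log N)^{4/3}}{N^{2/3}}.
\]
\end{corollary}

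Taking $n$ of order $N^{1/(2\gamma+1)}\wedge(N/\log N)^{1/2}$, as in~\cite{HMRR}, gives both bounds of \cite[Theorem~6]{HMRR} for the estimator studied there. The next result covers the three regimes of \cite[Theorem~4]{HMRR}.

\begin{theorem}[Lower bounds on a grid]\label{thm:grid-lower}
For a universal $c>0$ and all $N\ge1$,
\[
\inf_{\tilde p}\sup_{p^*\ \mtp}\p_{p^*}\Big\{\hel^2(\tilde p,p^*)\ge c\Big(1\wedge\frac{n_1}N\Big)+c\Big(N^{-2/3}\wedge\frac{n_1n_2}N\Big)\Big\}\ge\frac13 .
\]
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:pf-upper}

Write $\rho=\rho^*$ and $w_\psi=\int\rho\psi$. Since $\sqrt{\hat\rho}$ is the unit vector of $L^2$ nearest to $(\hat f_+)^{1/2}$, and $\sqrt\rho$ is also a unit vector,
\[
\hel^2(\hat\rho,\rho)\le4\big\|(\hat f_+)^{1/2}-\rho^{1/2}\big\|_2^2\le\frac4{\dmin}\|\hat f-\rho\|_2^2 .
\]
It therefore suffices to bound $\|\hat f-\rho\|_2^2$.

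\subsubsection{Sparsity of the Haar coefficients}

Total positivity enters only through the following lemma.

\begin{lemma}\label{lem:sparse}
For every $m\ge0$,
\[
\sum_{\psi\in\Psi_m}(w_\psi^2\wedge\lambda^2)\lesssim(m+4)\big(2^{-2\gamma m}+\lambda2^{-m/2}\big).
\]
\end{lemma}

\begin{proof}
For a rectangle $Q$ with corner values $a,b,c,d$ as in~\eqref{eq:key}, put $\mu(Q)=\log\frac{ad}{bc}$. Then $\mu\ge0$ by~\eqref{eq:mtp}, and $\mu$ is additive when a rectangle is cut in two. Hence $\mu$ is monotone under inclusion, and its sum over the cells of any grid is $\mu([0,1]^2)\le2\log(\dmax/\dmin)$. Since $0\le1-e^{-\mu}\le\mu$, identity~\eqref{eq:key} gives
\begin{equation}\label{eq:mixed}
|a-b-c+d|\le\frac{R^2}{\dmin}|Q|^\gamma+\dmax\,\mu(Q).
\end{equation}

Let $\psi=\chi_I(x)\chi_J(y)\in\Psi_m$, and put $s=|I|/2$ and $t=|J|/2$. Then $w_\psi$ is $2^{m/2}$ times the integral of
\[
\rho(x,y)-\rho(x+s,y)-\rho(x,y+t)+\rho(x+s,y+t)
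\]
over the lower left quarter of $Q_\psi$. The four points span a rectangle inside $Q_\psi$, so~\eqref{eq:mixed} yields
\begin{equation}\label{eq:coef}
|w_\psi|\lesssim2^{-m/2}\big(2^{-\gamma m}+\mu(Q_\psi)\big).
\end{equation}
For $\psi=\chi_I(x)$ or $\chi_J(y)$, the corresponding integrand is a first difference, of size at most $R2^{-\gamma m}$. Thus~\eqref{eq:coef} holds for these as well, and it is trivial for $\psi=1$.

For $u,v\ge0$ we have $(u+v)^2\wedge\lambda^2\le2u^2+2(v\wedge\lambda)^2\le2u^2+2\lambda v$. Therefore
\[
w_\psi^2\wedge\lambda^2\lesssim2^{-m}2^{-2\gamma m}+\lambda2^{-m/2}\mu(Q_\psi).
\]
Now sum over the at most $m+4$ layers. Each has $2^m$ elements and satisfies $\sum\mu(Q_\psi)\lesssim1$.
\end{proof}

\subsubsection{Case \texorpdfstring{$\beta\le2$}{beta <= 2}}

Let $\mathcal A$ be the event that $|\hat w_\psi-w_\psi|\le\lambda$ for every $\psi$. If $\psi\in\Psi_m$ with $2^m>N/\log N$, this inequality always holds, because $\hat w_\psi=0$ and $|w_\psi|\le\dmax2^{-m/2}\le\lambda$. Each of the remaining $O(N)$ functions satisfies $\E\psi(X_1)^2\le\dmax$ and $|\psi|\le\sqrt{N/\log N}$. As $\dmax\ge1$, Bernstein's inequality~\eqref{eq:bern} with $z=6\log N$ and a union bound give $\p(\mathcal A^c)=O(N^{-5})$.

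Consider a thresholded coefficient on $\mathcal A$. If it is kept, then $|w_\psi|>\lambda$ and the error is at most $\lambda$. If it is discarded, the error is $|w_\psi|\le3\lambda$. Either way, the squared error is at most $9(w_\psi^2\wedge\lambda^2)$. Parseval's identity and Lemma~\ref{lem:sparse}, summed over $2^m>K$, show that on $\mathcal A$,
\begin{equation}\label{eq:risk}
\|\hat f-\rho\|_2^2\lesssim Z+\big(K^{-2\gamma}+\lambda K^{-1/2}\big)\log N,
\qquad
Z:=\sum_{2^m\le K}\sum_{\psi\in\Psi_m}\big((\hat w_\psi-w_\psi)^2\wedge\lambda^2\big).
\end{equation}
The sum $Z$ has $O(K\log N)$ terms. Bounding each by $\lambda^2$ already gives the rate in Theorem~\ref{thm:main}. The next paragraph saves one logarithm.

For large $N$ we have $K\le N/\log N$, so each term of $Z$ has mean at most $\dmax/N$. Replacing one observation changes at most two coefficients in each layer of $\Psi_m$, each by at most $2\cdot2^{m/2}/N$. The map $u\mapsto u^2\wedge\lambda^2$ is $2\lambda$-Lipschitz, so $Z$ changes by $O(\lambda\sqrt K\log N/N)$. By the bounded differences inequality~\eqref{eq:mcd}, with probability at least $1-N^{-5}$,
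\[
Z\lesssim\frac{K\log N}N+\frac{\sqrt K\log^2N}N\lesssim\frac{K\log N}N .
\]
Insert this into~\eqref{eq:risk} and recall the choice of $K$. With probability at least $1-N^{-4}$,
\[
\|\hat f-\rho\|_2^2\lesssim\Big(\frac KN+K^{-2\gamma}+\sqrt{\frac{\log N}{NK}}\,\Big)\log N
\lesssim N^{-\frac{2\gamma}{2\gamma+1}}\log N+N^{-2/3}(\log N)^{4/3}.
\]

\subsubsection{Case \texorpdfstring{$\beta>2$}{beta > 2}}

There are $O(k^2)$ functions $\varphi$, each with $|\varphi|\lesssim k$ and $\E\varphi(X_1)^2\le\dmax$. By~\eqref{eq:bern} with $z=6\log N$, all their empirical coefficients have error $O(\sqrt{\log N/N})$ with probability at least $1-N^{-4}$. Taylor's theorem on each cell shows that $\rho$ is within $O(k^{-\beta})$ of their span. Hence
\[
\|\hat f-\rho\|_2^2\lesssim\frac{k^2\log N}N+k^{-2\beta}\lesssim N^{-\frac{2\beta}{2\beta+2}}\log N,
\]
and Theorem~\ref{thm:upper} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pf-lower}

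We first record Assouad's argument in the form of a probability bound.

\begin{lemma}\label{lem:cube}
On a probability space, let $\rho_0$ be a density, and let $g_1,\dots,g_M$ have disjoint supports, mean zero and $L^2$ norm $s$, where $Ns^2\le1/50$. Suppose that $\rho_\tau=\rho_0+\sum_m\tau_mg_m$ takes values in $[1/2,2]$ for all $\tau\in\{\pm1\}^M$. Then for every estimator $\tilde\rho$ there is a $\tau$ with
\[
\p_{\rho_\tau}\big\{\hel^2(\tilde\rho,\rho_\tau)\ge Ms^2/80\big\}\ge1/3 .
\]
\end{lemma}

\begin{proof}
Let $\ham$ be the Hamming distance. Since $2\le(\sqrt{\rho_\tau}+\sqrt{\rho_{\tau'}})^2\le8$,
\[
\tfrac12s^2\ham(\tau,\tau')\le\hel^2(\rho_\tau,\rho_{\tau'})\le2s^2\ham(\tau,\tau').
\]
By~\eqref{eq:tv}, the laws of the sample at two neighboring vertices are within $\sqrt{2N}s\le1/5$ in total variation. Draw $\tau$ uniformly, and let $\hat\tau$ minimize $\hel(\tilde\rho,\rho_{\hat\tau})$. Each coordinate of $\hat\tau$ is wrong with probability at least $\frac12(1-\frac15)$, so $\E\,\ham(\hat\tau,\tau)\ge2M/5$. As $\ham\le M$, it follows that $\ham(\hat\tau,\tau)\ge M/10$ with probability at least $1/3$. On that event, $\hel^2(\tilde\rho,\rho_\tau)\ge\frac14\hel^2(\rho_{\hat\tau},\rho_\tau)\ge Ms^2/80$.
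\end{proof}

Let $a,b>0$ be small constants, and set
\[
(d,\kappa,\rho_0)=\begin{cases}
(1,\ \beta,\ 1),&\text{if }\beta<1,\\
\big(2,\ \beta\vee2,\ 1+a(x_1-\frac12)(x_2-\frac12)\big),&\text{if }\beta\ge1.
\end{cases}
\]
Then $\phi_\beta(N)=N^{-2\kappa/(2\kappa+d)}$. Fix a smooth $g$ with compact support in $(0,1)$, $\int g=0$ and $\int g^2=1$. With $k=\lceil N^{1/(2\kappa+d)}\rceil$, define $M=k^d$ functions on the square by
\[
g_m(x)=b\,k^{-\kappa}\prod_{l=1}^dg(kx_l-m_l),\qquad m\in\{0,\dots,k-1\}^d .
\]
Here $s^2=b^2k^{-2\kappa-d}$, so $Ns^2\le b^2$ and $Ms^2\ge4^{-\kappa}b^2\phi_\beta(N)$. By Lemma~\ref{lem:cube}, it remains to check that each $\rho_\tau$ lies in $\cF$ and takes values in $[1/2,2]$.

The supports are disjoint, so the derivatives of order $j$ of $\sum_m\tau_mg_m$ are $O(bk^{j-\kappa})$. This is $O(b)$ for $j\le\kappa$. Moreover, the increments of the derivatives of order $r$ are at most of order
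\[
bk^{r-\kappa}\big(1\wedge k\|x-y\|_2\big)\le b\|x-y\|_2^{\beta-r}.
\]
Since $R>1$ and $\dmin<1<\dmax$, all the range and smoothness conditions hold for small $a$ and $b$.

If $d=1$, then $\rho_\tau$ depends on one coordinate and is $\mtp$. If $d=2$, we use
\[
\rho^2\,\partial_1\partial_2\log\rho=\rho\,\partial_1\partial_2\rho-\partial_1\rho\,\partial_2\rho .
\]
The right-hand side equals $a$ for $\rho_0$. As $\kappa\ge2$, it equals $a+O(b)$ for $\rho_\tau$, which is positive when $b$ is small relative to $a$. Integrating $\partial_1\partial_2\log\rho_\tau$ over rectangles gives~\eqref{eq:mtp}. This proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:grid-upper}}

Throughout this proof, $\|f\|^2=\sum_{i,j}p^*_{i,j}f_{i,j}^2$, while $\langle\cdot,\cdot\rangle$ is the unweighted inner product. Let $\eps=Y/N-p^*$, let $q_{s,t}$ be the indicator of $[s]\times[t]$, and put $\ell=\lfloor\log_2n_2\rfloor+1$.

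\subsubsection{A small subspace close to every quadrant}

The following counting argument replaces the spectral analysis of~\cite{HMRR}.

\begin{lemma}\label{lem:space}
For every $\eta>0$, there is a linear space of dimension at most $\ell/\eta$ whose $\|\cdot\|$-distance from every $q_{s,t}$ is at most $\sqrt{\ell\eta}$.
\end{lemma}

\begin{proof}
Call $J\subseteq[n_2]$ dyadic if $J=\{u2^v+1,\dots,(u+1)2^v\}$ for integers $u,v\ge0$. For each such $J$, group the nested sets $[s]\times J$, $0\le s\le n_1$, by the value of $\lfloor p^*([s]\times J)/\eta\rfloor$, and select the smallest set in each group. At most $p^*([n_1]\times J)/\eta$ of the selected sets are nonempty. There are $\ell$ possible lengths of $J$, and dyadic intervals of equal length are disjoint. So the indicators of all selected sets span a space of dimension at most $\ell/\eta$.

By binary expansion, $[t]$ is a disjoint union of at most $\ell$ dyadic intervals $J$. Replace each $[s]\times J$ by the selected set in its group. This removes from $[s]\times[t]$ a set of mass at most $\ell\eta$, and the indicator of what remains lies in the span.
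\end{proof}

Add to this space all matrices of the form $(u_i+v_j)_{i,j}$. The resulting space $S$ is deterministic and has dimension $d\le2n_1+\ell/\eta$. Let $\Pi$ be the $\|\cdot\|$-orthogonal projection onto $S$.

\subsubsection{Bounding the noise}

Put $z=\log(2n_1n_2/\delta)$ and $\sigma=2\sqrt{z/N}$. Every matrix $f$ has $\max|f_{i,j}|\le\|f\|/\sqrt{\pmin}$, and $z\le N\pmin$. By~\eqref{eq:bern}, a fixed $f$ thus satisfies $|\langle\eps,f\rangle|\le\sigma\|f\|$ with probability at least $1-\delta/(n_1n_2)$. With probability at least $1-2\delta$, this holds for all members of an orthonormal basis of $S$ and all residuals $q_{s,t}-\Pi q_{s,t}$.

By telescoping, every matrix $\Delta$ satisfies
\[
\Delta_{i,j}=\Delta_{i,n_2}+\Delta_{n_1,j}-\Delta_{n_1,n_2}+\sum_{s,t}(D\Delta)_{s,t}\,q_{s,t}(i,j).
\]
Hence $\Delta=\Pi\Delta+\sum_{s,t}(D\Delta)_{s,t}(q_{s,t}-\Pi q_{s,t})$. On the event above, Cauchy--Schwarz and Lemma~\ref{lem:space} give, for all $\Delta$ at once,
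\begin{equation}\label{eq:noise}
\langle\eps,\Delta\rangle\le\sigma\sqrt d\,\|\Delta\|+\sigma\sqrt{\ell\eta}\sum_{s,t}|(D\Delta)_{s,t}|.
\end{equation}

\subsubsection{Finishing the proof}

Apply~\eqref{eq:bern} to the indicator of each cell, with $\log(n_1n_2/\delta)\le N\pmin/12$ in place of $z$. With probability at least $1-2\delta$, we get $|\eps_{i,j}|\le(6^{-1/2}+\frac1{36})p^*_{i,j}\le p^*_{i,j}/2$ for all $i,j$. Then $\theta^*=\log p^*$ is feasible, and the entries of $\Delta=\tilde\theta-\theta^*$ lie in $[-\log3,\log3]$. Both $D\tilde\theta$ and $D\theta^*$ are nonnegative, and their sums telescope to the four corners. Therefore
\[
\sum_{s,t}|(D\Delta)_{s,t}|\le V:=2\log L(p^*)+4\log3 .
\]

Let $G=\sum_{i,j}p^*_{i,j}(e^{\Delta_{i,j}}-1-\Delta_{i,j})$. Then
\[
\KL(p^*,\hat p)\le G,\qquad\|\Delta\|^2\le6G,\qquad G\le\langle\eps,\Delta\rangle .
\]
The first inequality is $\log x\le x-1$ at $x=\sum e^{\tilde\theta_{i,j}}$. The second is Taylor's theorem with $e^{\Delta_{i,j}}\ge1/3$. The third says that the objective at $\tilde\theta$ is at least its value at $\theta^*$. Together with~\eqref{eq:noise}, they give $G\le\sigma\sqrt{6dG}+\sigma V\sqrt{\ell\eta}$, and so
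\[
G\le6\sigma^2d+2\sigma V\sqrt{\ell\eta}\lesssim\sigma^2n_1+\frac{\sigma^2\ell}\eta+\sigma V\sqrt{\ell\eta}.
\]
The deterministic choice $\eta=(\sigma^2\ell/V^2)^{1/3}$ yields $G\lesssim\sigma^2n_1+(\sigma^2\ell V)^{2/3}$, as claimed. \qed

\subsubsection{Proof of Corollary~\ref{cor:mle}}

Let $p^*$ be the matrix of cell probabilities. Integrate $\rho^*(x,y)\rho^*(x',y')\ge\rho^*(x,y')\rho^*(x',y)$ with $x<x'$ in two distinct bins and $y<y'$ in two distinct bins. This shows that $p^*$ is $\mtp$. Also $\pmin\ge\dmin/n^2$ and $L(p^*)\le(\dmax/\dmin)^2$. With $\delta=N^{-4}/4$ we have $\log(n^2/\delta)\le6\log N$, so Theorem~\ref{thm:grid-upper} applies.

Let $\bar\rho$ be the cellwise average of $\rho^*$. Then $\hel(\check\rho,\bar\rho)=\hel(\hat p,p^*)$ and $\hel^2(\bar\rho,\rho^*)\le4R^2n^{-2\gamma}/\dmin$. The triangle inequality gives the result. \qed

\subsection{Proof of Theorem~\ref{thm:grid-lower}}

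We apply Lemma~\ref{lem:cube} with the uniform probability on the grid. Take an even $k_1\le n_1$ and any $k_2\le n_2$, and set
\[
k=k_1k_2,\qquad u_i=\big\lceil i/\lfloor n_1/k_1\rfloor\big\rceil\le2k_1,\qquad v_j=\big\lceil j/\lfloor n_2/k_2\rfloor\big\rceil\le2k_2 .
\]
The $k$ blocks on which $(u_i,v_j)$ takes a given value in $[k_1]\times[k_2]$ have equal mass, between $1/(4k)$ and $1/k$. Group them into $M=k/2$ pairs. Let $g_m$ equal $t$ and $-t$ on the two blocks of the $m$th pair and zero elsewhere, where $t=\sqrt{k/N}/400$. Let $\rho_0\propto\exp(u_iv_j/(16k))$, so that $e^{-1/4}\le\rho_0\le e^{1/4}$. If $k\le2N$, the lemma applies and gives a lower bound of order $k/N$. There are two ways to make every $\rho_\tau$ totally positive.

First, take $k_2=1$ and let $k_1$ be the largest even number at most $n_1\wedge2N$. Then $\rho_\tau$ depends only on $i$, and we obtain the first term.

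Second, put $T=2N^{1/3}$. Let $k_1$ be the largest even number at most $n_1\wedge T$, and let $k_2=n_2\wedge\lfloor T/k_1\rfloor$. Then $(T\wedge n_1n_2)/2\le k\le T$, so $t\le3/(400k)$. An entry of $D\log\rho_\tau$ vanishes unless both $u$ and $v$ increase there, in which case it is at least $1/(16k)-8t\ge0$. We obtain the second term, and the larger of the two bounds proves the theorem. \qed

\section{Conclusion and discussion}

The rates in Theorem~\ref{thm:main} for $\beta\le2$ come from the two terms of identity~\eqref{eq:key}. Our estimator never needs small square cells to be occupied, which is why the restriction $\beta\ge1/2$ disappears. We have not shown that the MLE attains the optimal rate for $\beta<1/2$. We also do not address the exact logarithmic factors, the MLE without box constraints, or dimensions above two.

\appendix

\section{Existing results}\label{sec:tools}

Let $X_1,\dots,X_N$ be independent and identically distributed, and let $z>0$.

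\emph{Bernstein's inequality} \cite[Theorem~2.10]{BLM}. If $|f|\le B$ and $\E f(X_1)^2\le v$, then with probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:bern}
\Big|\frac1N\sum_{i=1}^Nf(X_i)-\E f(X_1)\Big|\le\sqrt{\frac{2vz}N}+\frac{Bz}{3N}.
\end{equation}

\emph{Bounded differences} \cite[Theorem~6.2]{BLM}. If $Z=Z(X_1,\dots,X_N)$ changes by at most $B$ when one argument is replaced, then with probability at least $1-e^{-z}$,
\begin{equation}\label{eq:mcd}
Z\le\E Z+B\sqrt{Nz/2}.
\end{equation}

\emph{Comparison of distances} \cite[Section~2.4]{Tsy09}. For any densities $p$ and $q$,
\begin{equation}\label{eq:tv}
\mathsf{TV}(p^{\otimes N},q^{\otimes N})\le\sqrt N\,\hel(p,q),\qquad\hel^2(p,q)\le\KL(p,q).
\end{equation}

\end{document}
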